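\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\lk}{\mathrm{lk}}
\let\emptyset\varnothing

\begin{document}

\title{Partial bases of a free group and walls of Cayley trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sadofschi Costa's theorem that the complex of partial bases of $\F_n$ is Cohen-Macaulay of dimension $n-1$. The proof compares this complex with a shellable complex built from the walls of Cayley trees.
\end{abstract}

\maketitle

\section{Introduction}

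Let $\F_n$ be a free group of rank $n$. The subsets of its bases are called \textit{partial bases}, and they are the simplices of a complex $\PB(\F_n)$. Sadofschi Costa \cite{SC} showed that $\PB(\F_n)$ is Cohen-Macaulay of dimension $n-1$. We give an elementary proof of this result, which is Corollary \ref{main} below.

The proof in \cite{SC} rests on two theorems of Hatcher and Vogtmann \cite{HV}, obtained from sphere systems in $3$-manifolds: the sphericity of the complex of nonseparating sphere systems and that of the free factor poset, both in relative form. It also needs a refinement of Quillen's theorem on spherical maps and a separate proof of simple connectivity. The latter adapts an argument of Day and Putman \cite{DP} and requires a presentation of the stabilizer of a partial basis, found with the methods of McCool and Gersten. The analogous theorem for conjugacy classes, whose connectivity statement was conjectured in \cite{DP}, was later proved by Br\"uck and Piterman \cite{BP} using free splittings and free factor systems. None of these results is used here. We need only Cayley trees and basic homotopy theory, and all homotopy groups are treated at once.

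In Section \ref{SecDual} we attach to each basis $B$ a \textit{dual} $B^*$, an $n$-element set that records how the edges of the Cayley tree of $B$ divide $\F_n$. It is a combinatorial substitute for the sphere system dual to $B$. We describe the bases whose dual contains a given set (Lemma \ref{join}), and we prove an exchange property for duals (Theorem \ref{exchange}). The exchange property is a relative form of Whitehead's length reduction theorem \cite{W}; see \cite{D} for an account of that theorem in terms of Cayley trees. We prove it with the uncrossing argument for minimal cuts, which goes back to Gomory and Hu \cite{GH}.

In Section \ref{SecShell} we show that the duals of the bases containing a partial basis $\sigma$ form an $(n-2)$-connected complex $Y(\sigma)$. The exchange property says that ordering the bases by their length functions gives a shelling. The lexicographic order that we use is borrowed from proofs of the contractibility of Outer space and its variants \cite{J,V}.

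In Section \ref{SecDowker} we prove a standard lemma that transfers connectivity along a relation between two complexes.

In Section \ref{SecMain} we apply this lemma to $\lk(\sigma,\PB(\F_n))$ and $Y(\sigma)$. The fibers on one side are complexes $Y(\sigma\cup\tau)$. On the other side they are joins of discrete sets with a link in a group of smaller rank, so induction on $n$ finishes the proof. Pairing sphere systems with bases is an idea already present in \cite[Lemma 5.4]{SC}, where it is used for top-dimensional chains. Here we use it for simplices of all dimensions, and this is what makes the free factor poset unnecessary.

\section{The dual of a basis}\label{SecDual}

\subsection{Definitions and notation}
Let $B$ be a basis of $\F_n$. Its \textit{Cayley tree} $T_B$ has vertex set $\F_n$ and an edge $\{h,hx\}$ with label $x$ for each $h\in\F_n$ and $x\in B$. The group $\F_n$ acts on the left, freely and transitively on the edges with a given label. Deleting an edge divides $\F_n$ into two sets. This unordered partition is the \textit{wall} of the edge, and the two sets are its \textit{sides}. Distinct edges have distinct walls.

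\begin{definition}
For $x\in B$, let $w(B,x)$ be the set of walls of the edges of $T_B$ labelled $x$. The \textit{dual} of $B$ is the $n$-element set $B^*=\{w(B,x) : x\in B\}$.
\end{definition}

Each $w(B,x)$ is an $\F_n$-orbit of partitions of $\F_n$, so duals of different bases may have elements in common. Inverting some elements of $B$ does not change $B^*$.

For $X\subseteq\F_n$ and $g\in\F_n$ we put
\[
c_X(g)=\#\{h\in\F_n : \text{exactly one of $h$ and $hg$ lies in $X$}\},
\]
and we call $X$ a \textit{cut} if all these numbers are finite. The function $c_X$ does not change if $X$ is replaced by its complement or by a left translate. Comparing the contributions of each $h$ gives
\begin{equation}\label{submodular}
c_{X\cap U}(g)+c_{X\cup U}(g)\leq c_X(g)+c_U(g)
\end{equation}
for all $X,U\subseteq \F_n$ and $g\in\F_n$. In particular, unions and intersections of two cuts are cuts.

Let $U$ be a side of the wall of an edge $e$ of $T_B$ labelled $x$. Then $c_U(g)$ counts the elements $h$ such that $h^{-1}e$ lies on the geodesic from $1$ to $g$. This is the number of occurrences of $x^{\pm1}$ in the reduced $B$-word of $g$. Thus $U$ is a cut. We write $c_{B,x}=c_U$, and we note that this function depends only on $w(B,x)$. Word length with respect to $B$ is the function
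\[
\ell_B=\sum_{x\in B}c_{B,x}.
\]

\subsection{Bases whose duals contain a given set}

\begin{lemma}\label{join}
Let $B$ be a basis, $S\subseteq B$ and $s=\{w(B,x): x\in S\}$. Put $K=\langle B-S\rangle$, and $D_x=KxK\cup Kx^{-1}K$ for $x\in S$. The bases whose dual contains $s$ are exactly the sets formed by a basis of $K$ and one element of each $D_x$.
\end{lemma}

\begin{proof}
Suppose that $s\subseteq (B')^*$. For $x\in S$ let $x'\in B'$ be the element with $w(B',x')=w(B,x)$, and let $S'$ be the set of these elements. Then $c_{B',x'}=c_{B,x}$ for $x\in S$. The common zero set of these functions is both $K$ and $\langle B'-S'\rangle$, so $B'-S'$ is a basis of $K$. For $x,y\in S$, the number $c_{B,y}(x')=c_{B',y'}(x')$ is $1$ if $y=x$ and $0$ otherwise. Hence $x'\in D_x$.

Conversely, let $B'$ consist of a basis of $K$ and elements $x'\in D_x$. It generates $\F_n$ and has $n$ elements, so it is a basis. We may assume that $x'=u_xxv_x$ with $u_x,v_x\in K$. In $T_B$ and in $T_{B'}$, contract all edges with label in $K$. We get two trees with vertex set $\F_n/K$. In the first, the edges labelled $x$ become the edges $\{hK,hxK\}$ with $h\in\F_n$. In the second, the edges labelled $x'$ become the edges $\{hu_xK,hu_xxK\}$ with $h\in \F_n$, which is the same set of edges. So the two trees coincide. The wall of a surviving edge can be read from the contracted tree, and therefore $w(B',x')=w(B,x)$.
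\end{proof}

\subsection{The exchange property}
Fix any enumeration $g_1,g_2,\ldots$ of $\F_n$. We order the functions $\F_n\to\Z$ lexicographically: $c<c'$ if $c\neq c'$ and $c(g_i)<c'(g_i)$ for the first $i$ at which they differ. This is a total order compatible with addition, and an inequality that holds pointwise also holds in this order.

\begin{theorem}\label{exchange}
Let $B$ and $B'$ be bases with $\ell_{B'}<\ell_B$. Then there are a basis $B''$ and an element $v\in B^*-(B')^*$ such that $\ell_{B''}<\ell_B$ and $B^*-\{v\}\subseteq (B'')^*$.
\end{theorem}

\begin{proof}
Let $S=\{y\in B: w(B,y)\in (B')^*\}$, and write $c_x=c_{B,x}$ for $x\in B$. For a cut $X$, let $\delta X$ be the set of edges of $T_B$ with exactly one endpoint in $X$. It is finite, since it has $c_X(x)$ edges labelled $x$.

We say that $X$ is \textit{constant} on a set if it contains that set or is disjoint from it, and that $X$ \textit{crosses} a wall if it is constant on neither side. A wall of $T_B$ crossed by $X$ has an edge of $\delta X$ on each side, so there are only finitely many such walls. An \textit{$x$-line} is a line of $T_B$ spanned by a coset $h\langle x\rangle$. Far enough along either end of a line, $X$ is constant, so it makes sense to say that an end lies in $X$. We say that $X$ \textit{separates} the line if exactly one end lies in $X$. Equivalently, the line contains an odd number of edges of $\delta X$.

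Call a pair $(X,x)$, with $X$ a cut and $x\in B-S$, \textit{admissible} if
\begin{enumerate}
\item[(a)] $X$ crosses no wall of $T_B$ with label in $S$,
\item[(b)] $X$ separates some $x$-line, and
\item[(c)] $c_X<c_x$.
\end{enumerate}
Translating or complementing $X$ preserves these conditions.

\medskip
\textbf{Claim 1.} \textit{There is an admissible pair.}

Modulo $2$, the matrix $(c_{B',y}(x))_{x\in B,\,y\in B'}$ is a change of basis matrix of $H_1(\F_n;\Z/2)$. Its determinant is odd, so there is a bijection $x\mapsto x'$ from $B$ to $B'$ with every $c_{B',x'}(x)$ odd. Since $\ell_{B'}<\ell_B$, we can choose $x\in B$ with $c_{B',x'}<c_x$.

If $x$ were in $S$, we would have $c_x=c_{B',z'}$ for some $z\in B$. Then $c_x(z)$ would be odd, forcing $z=x$ and contradicting the choice of $x$. So $x\notin S$.

Let $X$ be a side of a wall in $w(B',x')$, so that (c) holds. The walls with label in $S$ are also walls of $T_{B'}$, and a side of one wall of a tree never crosses another wall of that tree. This gives (a). Finally, $\delta X$ has an odd number $c_X(x)$ of edges labelled $x$. Some $x$-line contains an odd number of them, and this gives (b).

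\medskip
\textbf{Claim 2.} \textit{There is an admissible pair $(X,x)$ such that $X$ crosses no wall of $T_B$.}

Choose an admissible pair $(X,x)$ with $X$ crossing as few walls of $T_B$ as possible, and let $L$ be an $x$-line separated by $X$. Suppose that $X$ crosses the wall of an edge $e$. By (a), the label $y$ of $e$ is not in $S$. Let $M$ be the $y$-line through $e$, and let $U$ be a side of the wall of $e$ that does not contain all of $L$. Exactly one end of $M$ lies in $U$. Complementing $X$ if necessary, we assume that this end lies in $X$.

Then $X\cap U$ separates $M$. Moreover $X\cup U$ separates $L$. Indeed, if $e$ is not on $L$, then $L$ is disjoint from $U$, so $X\cup U$ and $X$ agree on $L$. If $e$ is on $L$, then $L=M$ has one end in $X\cap U$, and its other end lies neither in $X$ nor in $U$.

Neither $X\cap U$ nor $X\cup U$ crosses the wall of $e$. Consider an edge $f$ whose wall is not crossed by $X$, and let $W$ be the side of this wall that does not contain $e$. The other side contains $U$ or its complement, so $X$ is not constant there. Hence $X$ is constant on $W$. Since $U$ is constant on $W$ as well, so are $X\cap U$ and $X\cup U$, and they do not cross the wall of $f$.

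Thus the pairs $(X\cap U,y)$ and $(X\cup U,x)$ satisfy (a) and (b), and their cuts cross fewer walls than $X$. By minimality both fail (c). Using \eqref{submodular} we obtain
\[
c_y+c_x\leq c_{X\cap U}+c_{X\cup U}\leq c_X+c_U=c_X+c_y,
\]
which contradicts $c_X<c_x$. This proves Claim 2.

\medskip
We now construct $B''$ from a pair $(X,x)$ as in Claim 2. Any two edges of $\delta X$ meet, for otherwise $X$ would cross the wall of an edge between them. Since $T_B$ is a tree, all edges of $\delta X$ have a common vertex. After translating and complementing $X$, we may assume that this vertex is $1$ and that $1\notin X$. Then $X$ is the set of elements whose reduced word begins with a letter in a certain set $A\subseteq B\cup B^{-1}$. By (b), exactly one of $x,x^{-1}$ is in $A$. Inverting $x$ if necessary, we assume that $x\in A$ and $x^{-1}\notin A$.

Split each vertex $h$ of $T_B$ into two vertices $h$ and $h^+$ joined by a new edge. For $a\in B\cup B^{-1}$, attach the old edge leading from $h$ to $ha$ at $h^+$ if $a\in A$, and at $h$ otherwise. In the resulting tree each old edge divides $\F_n$ as it did before, and the new edge $\{h,h^+\}$ divides it into $hX$ and its complement. The old edges labelled $x$ are now the edges $\{h^+,hx\}$. Contracting them identifies $h^+$ with $hx$ and produces the Cayley tree of the basis
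\[
B''=\{x\}\cup\{x^{-\varepsilon(y)}\,y\,x^{\varepsilon(y^{-1})} : y\in B-\{x\}\},
\]
where $\varepsilon$ is the indicator function of $A$. Therefore $(B'')^*$ is obtained from $B^*$ by replacing $v=w(B,x)$ with the orbit of the partition $\{X,\F_n-X\}$. We have $v\notin (B')^*$ because $x\notin S$, and $\ell_{B''}=\ell_B-c_x+c_X<\ell_B$ by (c).
\end{proof}

\section{The complexes \texorpdfstring{$Y(\sigma)$}{Y(sigma)} are highly connected}\label{SecShell}

From now on the empty set counts as a simplex of every complex. Every complex is $(-2)$-connected, and a complex is $(-1)$-connected if it has a vertex.

\begin{definition}
For a partial basis $\sigma$ of $\F_n$, let $Y(\sigma)$ be the simplicial complex whose maximal simplices are the duals $B^*$ of the bases $B\supseteq\sigma$.
\end{definition}

\begin{theorem}\label{shelling}
If $n\geq 1$, then $Y(\sigma)$ is $(n-2)$-connected for every partial basis $\sigma$ of $\F_n$.
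\end{theorem}

\begin{proof}
Choose the enumeration of $\F_n$ so that $\{g_1,\ldots,g_n\}$ is a basis and $\sigma=\{g_1,\ldots,g_l\}$. The function $\ell_B$ determines $B\cup B^{-1}$, and hence $B^*$. We make two observations about the lexicographic order.

First, the length functions of bases are well-ordered. Indeed, an automorphism $\phi$ taking $B$ to $\{g_1,\ldots,g_n\}$ sends $g_i$ to a word of length $\ell_B(g_i)$ in $g_1,\ldots,g_n$. So the values $\ell_B(g_1),\ldots,\ell_B(g_n)$ leave only finitely many possibilities for $\phi$, and hence for $B$. In any nonempty set of bases we can minimize these $n$ values in turn and then take the least of the finitely many remaining length functions.

Second, if $B\supseteq\sigma$ and $\ell_{B''}<\ell_B$, then $B''$ contains $\sigma$ after inverting some of its elements. This is because $\ell_B(g_i)=1\leq\ell_{B''}(g_i)$ for $i\leq l$, so the inequality $\ell_{B''}<\ell_B$ forces $\ell_{B''}(g_i)=1$ for all $i\leq l$.

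For a basis $B\supseteq\sigma$, let $Y_{<B}$ be the union of the simplices $(B')^*$ with $B'\supseteq\sigma$ and $\ell_{B'}<\ell_B$, and let $Y_{\leq B}$ be the union of $Y_{<B}$ and the simplex $B^*$. We prove by transfinite induction on $\ell_B$ that $Y_{\leq B}$ is $(n-2)$-connected. If $\ell_B$ is least, then $Y_{\leq B}$ is a simplex. Otherwise $Y_{<B}$ is an increasing union of $(n-2)$-connected complexes, so it is $(n-2)$-connected.

By Theorem \ref{exchange} and the second observation, every face of $B^*$ that lies in $Y_{<B}$ is contained in a face $B^*-\{v\}$ that lies in $Y_{<B}$. Thus the simplex $B^*$ meets $Y_{<B}$ in the union of a nonempty family of its codimension one faces. Such a union is either a cone or the whole boundary, which is an $(n-2)$-sphere. In both cases it is $(n-3)$-connected, and it follows that $Y_{\leq B}$ is $(n-2)$-connected. Finally, $Y(\sigma)$ is the increasing union of the complexes $Y_{\leq B}$.
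\end{proof}

\section{A variant of Dowker's theorem}\label{SecDowker}

The next lemma is a well-known relative of Dowker's theorem \cite{Do} and of Quillen's fiber theorems \cite{Q}. We include a proof for completeness.

\begin{lemma}\label{relation}
Let $P$ and $Y$ be simplicial complexes, and let $Z$ be a subcomplex of the join $P*Y$ that contains $P$ and $Y$. For simplices $\tau\in P$ and $s\in Y$ consider the complexes
\[
Y_\tau=\{t\in Y:\tau\cup t\in Z\},\qquad P_s=\{\rho\in P:\rho\cup s\in Z\}.
\]
Let $k\geq-1$, and suppose that $Y_\tau$ and $P_s$ are $k$-connected for all nonempty $\tau$ and $s$. Then $P$ is $k$-connected if and only if $Y$ is.
\end{lemma}

\begin{proof}
We can build $Z$ from $P$ by going through the nonempty simplices $s\in Y$ in order of dimension and attaching $s*P_s$ along $\partial s*P_s$. The complex $s*P_s$ is contractible. The complex $\partial s*P_s$ is an iterated suspension of $P_s$, so it is $k$-connected. Up to homotopy, each step therefore attaches cells of dimension at least $k+2$. Hence $P$ is $k$-connected if and only if $Z$ is. By symmetry, the same holds for $Y$.
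\end{proof}

\section{The links in \texorpdfstring{$\PB(\F_n)$}{PB(Fn)} are spherical}\label{SecMain}

A complex is \textit{$d$-spherical} if it is $d$-dimensional and $(d-1)$-connected. It is \textit{Cohen-Macaulay of dimension $d$} if the link of every simplex $\sigma$, including the empty one, is $(d-|\sigma|)$-spherical. We will use that the join of a $k$-connected complex ($k\geq-2$) with a nonempty discrete set is $(k+1)$-connected.

\begin{theorem}\label{links}
For every partial basis $\sigma$ of $\F_n$, the link $\lk(\sigma,\PB(\F_n))$ is $(n-|\sigma|-1)$-spherical.
\end{theorem}

\begin{proof}
Write $P=\lk(\sigma,\PB(\F_n))$ and $k=n-|\sigma|-2$. All bases have $n$ elements, so $P$ has dimension $k+1$. We prove that $P$ is $k$-connected by induction on $n$. There is nothing to prove if $\sigma$ is a basis, and this covers the case $n=0$. So we assume that $k\geq-1$.

Let $Y=Y(\sigma)$. Let $Z\subseteq P*Y$ consist of the simplices $\tau\cup s$ for which there is a basis $B$ with $\sigma\cup\tau\subseteq B$ and $s\subseteq B^*$. This is a subcomplex containing $P$ and $Y$. For $\tau\in P$ we have $Y_\tau=Y(\sigma\cup\tau)$. By Theorem \ref{shelling}, the complexes $Y$ and $Y_\tau$ are $(n-2)$-connected, and in particular $k$-connected. By Lemma \ref{relation}, it remains to show that $P_s$ is $k$-connected for every nonempty $s\in Y$.

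Choose a basis $B\supseteq\sigma$ with $s\subseteq B^*$. Let $S\subseteq B$ be the subset corresponding to $s$, and let $K$ and $D_x$ be as in Lemma \ref{join}. The sets $K$ and $D_x$ are pairwise disjoint. By that lemma, the subsets of the bases whose dual contains $s$ form the join $J$ of $\PB(K)$ with the discrete sets $D_x$, $x\in S$. By definition $P_s=\lk(\sigma,J)$.

The simplex $\sigma$ consists of the partial basis $\sigma-S$ of $K$ and of the vertices $x\in D_x$ for $x\in\sigma\cap S$. So $P_s$ is the join of $\lk(\sigma-S,\PB(K))$ with the nonempty discrete sets $D_x$, $x\in S-\sigma$. Since $K$ has rank $n-|S|<n$, the induction hypothesis says that $\lk(\sigma-S,\PB(K))$ is $(n-|S|-|\sigma-S|-2)$-connected. Each discrete factor raises the connectivity by one, and
\[
(n-|S|-|\sigma-S|-2)+|S-\sigma|=n-|\sigma|-2=k.
\]
Hence $P_s$ is $k$-connected.
\end{proof}

\begin{corollary}[Sadofschi Costa \cite{SC}]\label{main}
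For every $n\geq1$, $\PB(\F_n)$ is a Cohen-Macaulay complex of dimension $n-1$. In particular, it has the homotopy type of a wedge of $(n-1)$-spheres.
\end{corollary}

\begin{proof}
The first assertion restates Theorem \ref{links}. The second follows from the case $\sigma=\emptyset$, since a $d$-spherical complex is a wedge of $d$-spheres up to homotopy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} B. Br\"uck and K. I. Piterman, \textit{Connectivity of partial basis complexes of freely decomposable groups}, arXiv:2410.17121.

\bibitem{DP} M. Day and A. Putman, \textit{The complex of partial bases for $F_n$ and finite generation of the Torelli subgroup of $\mathrm{Aut}(F_n)$}, Geom. Dedicata \textbf{164} (2013), 139--153.

\bibitem{D} W. Dicks, \textit{A graph-theoretic proof for Whitehead's second free-group algorithm}, arXiv:1706.09679.

\bibitem{Do} C. H. Dowker, \textit{Homology groups of relations}, Ann. of Math. (2) \textbf{56} (1952), 84--95.

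\bibitem{GH} R. E. Gomory and T. C. Hu, \textit{Multi-terminal network flows}, J. Soc. Indust. Appl. Math. \textbf{9} (1961), 551--570.

\bibitem{HV} A. Hatcher and K. Vogtmann, \textit{The complex of free factors of a free group}, Quart. J. Math. Oxford Ser. (2) \textbf{49} (1998), 459--468. Corrected version: arXiv:2203.15602.

\bibitem{J} C. A. Jensen, \textit{Contractibility of fixed point sets of auter space}, arXiv:math/0112189.

\bibitem{Q} D. Quillen, \textit{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. in Math. \textbf{28} (1978), 101--128.

\bibitem{SC} I. Sadofschi Costa, \textit{The complex of partial bases of a free group}, arXiv:1711.09954 (2017).

\bibitem{V} K. Vogtmann, \textit{Contractibility of Outer space: reprise}, arXiv:1505.02610.

\bibitem{W} J. H. C. Whitehead, \textit{On equivalent sets of elements in a free group}, Ann. of Math. (2) \textbf{37} (1936), 782--800.

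\end{thebibliography}

\end{document}
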